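\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\GapMaj}{\textsc{GapMaj}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\bonus}{bonus}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\npos}{pos}
\DeclareMathOperator{\nneg}{neg}

\title{Pseudodeterministic Communication Complexity\\ via an Extremal Rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
G\"o\"os, Harms, Riazanov, Sofronova, Sokolov, and Yuan showed that some partial function on
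$N$-bit inputs has a randomized protocol of cost $O(\log N)$, although all of its total
completions need cost $\Omega(\sqrt N)$. We give a two-page, self-contained proof, for the same
function and with the same bound. Their proof, and a later simplification by Watson, shrink a
rectangle in many stages using tools from query-to-communication lifting. We examine a single
rectangle that maximizes a score, and use only convexity, Cauchy--Schwarz, and Lindsey's lemma.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One random sample is enough to tell a string with few 1s from a string with many. That is, it
solves the \textsc{Gap Majority} problem, in which $|z|$ is the Hamming weight of $z\in\zo^n$:
\[
\GapMaj(z):=\begin{cases}
0&\text{if } |z|\le n/3,\\
1&\text{if } |z|\ge 2n/3,\\
*&\text{in between.}
\end{cases}
\]
On the $*$ inputs, the sample may be no better than a coin toss. A \emph{pseudodeterministic}
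algorithm must commit to an answer there too. It has to compute, with error at most $1/3$, a
\emph{completion}: a total boolean function obtained by filling in the $*$s. How much does this
commitment cost? G\"o\"os, Harms, Riazanov, Sofronova, Sokolov, and Yuan~\cite{GHRSSY} proved that
in two-party communication the cost can be exponential.

\begin{theorem}[\cite{GHRSSY}]\label{thm:main}
Some partial function $\zo^N\times\zo^N\to\{0,1,*\}$ has a randomized protocol of cost
$O(\log N)$, while every randomized protocol for any of its completions has cost
$\Omega(\sqrt{N\log N})$.
\end{theorem}

Their headline bound is $\Omega(\sqrt N)$, and the extra factor comes from the detailed form of
their theorem. This paper gives a short proof of both forms.

Two earlier proofs are known to us. The original one~\cite{GHRSSY} adapts an argument of
Gavinsky~\cite{Gav} for parity decision trees. It shrinks a rectangle in stages, classified as safe
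or unsafe. A safe stage plants $\sqrt n$ new 1s, and a birthday-paradox argument shows that the
protocol does not notice them. The analysis needs density-restoring partitions~\cite{GPW}, a chain
rule for min-entropy, and a lemma of~\cite{GLMWZ} on the joint distribution of many inner products.
Watson~\cite{Wat} simplified the details and strengthened the upper bound to zero-sided error, for
a different function. His proof keeps the safe and unsafe stages and the birthday argument, and it
invokes the packing lemma at the core of~\cite{GLMWZ}. The proof below uses none of these
ingredients. It does not give Watson's zero-sided-error strengthening.

\subsection{Our techniques}

We use the function of~\cite{GHRSSY}. Put $\Sigma:=\zo^m$ and
$\IP_m(a,b):=\sum_k a_kb_k \bmod 2$. Alice holds $x\in\Sigma^n$, Bob holds $y\in\Sigma^n$, and they
want to compute
\[
\GapMaj\circ\IP_m^n(x,y):=\GapMaj\big(\IP_m(x_1,y_1),\dots,\IP_m(x_n,y_n)\big).
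\]
Given a completion with a protocol of cost $c$, we assign a score to every rectangle. The score
rewards size, bias towards the completion's more common value, and gadgets fixed to the
\emph{opposite} value. We take a rectangle of maximum score and show that fixing one more gadget
would improve it, unless $c$ is large. The protocol is used for one purpose only, which is to find
biased subrectangles. We never compare its behavior on two distributions.

Several ideas here are borrowed. Restoring bias by passing to a leaf, and planting gadgets of the
opposite value, are the two moves of~\cite{Gav,GHRSSY}. The principle that an overly likely value
of some coordinates should be fixed comes from lifting~\cite{GLMWZ,GPW}. Replacing an iteration by
one extremal choice is common in density-increment arguments (see, e.g.,~\cite{KM,JMTZ}), and so is
the row-deletion step in Section~\ref{sec:corr}. What we add is a score that handles all these
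moves at once, and the observation that a second-moment bound then finishes the proof.

\subsection{History and Motivations}

Pseudodeterminism goes back to Gat and Goldwasser~\cite{GG} and to Huynh and
Nordstr\"om~\cite{HN}. Lower bounds for decision trees appear in~\cite{GGR,GIPS}. For partial
functions in communication complexity, the first separation was $O(1)$ versus
$\Omega(\log\log n)$, for the \textsc{Gap Hamming Distance} problem
$\GapMaj(x\oplus y)$~\cite{BHHLT}. Watson~\cite{Wat} extended his proof to separate the
communication classes $\mathsf{MA}$ and $\mathsf{NP}^{\mathsf{BPP}}$.

\subsection{Open Problems}

\paragraph{Smaller gadgets.}
It is conjectured in~\cite{GHRSSY} that completions of \textsc{Gap Hamming Distance} need cost
$\Omega(n)$. Our argument does not reach that problem, because Lemma~\ref{lem:corr} needs gadgets
of logarithmic size.

\paragraph{Zero-sided error.}
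Can the results of~\cite{Wat} also be proved with a single extremal rectangle?

\section{Warm-Up and Proof Overview}

\subsection{Warm-Up: Lower Bound for Decision Trees}

The following bound is weaker than the known $\Omega(n)$, but its proof is a small model of the
main argument. Nothing later depends on it.

\begin{proposition}
Every completion of $\GapMaj$ has randomized query complexity $\Omega(\sqrt n)$.
\end{proposition}

\begin{proof}
By symmetry, write the completion as $F\colon\{\pm1\}^n\to\{\pm1\}$, where $\E F\ge0$, and $F=-1$
whenever at least $2n/3$ bits are $-1$. Suppose that $F$ has a randomized tree of depth
$c\le\sqrt n$, with $n$ large. Consider a subcube on which $F$ has mean $\beta\ge0$, with $\nneg$
bits fixed to $-1$ and $\npos$ bits fixed to $+1$. Give it the score
$\beta^c\,2^{\nneg-4\npos}$, and take a subcube of maximum score.

Inside any subcube with $\beta\ge0$, some deterministic tree of depth $c$ has error at most $1/3$.
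On one of its leaves $F$ has mean at least $1/6$, and this leaf has score at least
$96^{-c}\,2^{\nneg-4\npos}$. Applied to the maximizer, this gives $\beta\ge1/96$. Applied to the
whole cube, it shows that the maximizer has $4\npos\le\nneg+7c$. Also $\nneg<2n/3$, so at least
$n/7$ bits are free.

By Parseval's identity on the maximizer, some free bit has $|\E[Fz_i]|\le\sqrt{7/n}$. Fixing
$z_i=-1$ multiplies the score by at least $2(1-96\sqrt{7/n})^c$. This factor cannot exceed $1$, so
$c=\Omega(\sqrt n)$.
\end{proof}

\subsection{Proof Overview}

Logarithms are in base $2$ and rectangles are nonempty. Randomized protocols use public coins and
have error at most $1/3$. A deterministic protocol of cost $c$ partitions the inputs into at most
$2^c$ rectangles, on each of which its output is constant. We prove the following statement.

\begin{theorem}\label{thm:detailed}
Let $n\ge10^4$ and $m\ge10\log n$, and let $f$ be a completion of $\GapMaj\circ\IP_m^n$. There is a
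rectangle on which every deterministic protocol of cost at most $m\sqrt n/1000$ disagrees with $f$
on more than a third of the inputs. Hence $f$ has randomized communication complexity greater than
$m\sqrt n/1000$.
\end{theorem}

The last sentence follows by averaging over the coins. The choice $m=100\log n$ gives the
$\Omega(\sqrt n\log n)$ bound of~\cite{GHRSSY}. In addition, the hard distribution here is a
product distribution.

\begin{proof}[Proof of Theorem~\ref{thm:main} given Theorem~\ref{thm:detailed}]
Set $m=\lceil10\log n\rceil$, take the largest $n$ with $nm\le N$, and ignore any leftover input
bits. Evaluating one uniformly random gadget solves $\GapMaj\circ\IP^n_m$ with error at most $1/3$
and cost $m+1=O(\log N)$. The lower bound for completions is
$\Omega(m\sqrt n)=\Omega(\sqrt{N\log N})$.
\end{proof}

To prove Theorem~\ref{thm:detailed}, we make two changes to the warm-up.
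\begin{itemize}
\item A leaf of a protocol may be small without fixing any gadget, so the score must also account
for size. Fixing a gadget typically costs a factor $|\Sigma|^2$ in size. We refund slightly more
than this for a gadget fixed to $-1$, and somewhat less for a gadget fixed to $+1$.
\item Parseval's identity relied on the free bits being uncorrelated. On a general rectangle, the
free gadgets need not be. On the maximizer they nearly are, since a correlated pair could be fixed
at a profit.
\end{itemize}

\section{Proof of the Main Theorem}

Let $n,m,f$ be as in Theorem~\ref{thm:detailed}. Put $q:=2^m$ and
$c:=\lfloor m\sqrt n/1000\rfloor$, and note that $c\ge2$. We derive a contradiction from the
following.

\begin{assumption}\label{ass}
For every rectangle, some deterministic protocol of cost at most $c$ agrees with $f$ on at least
two thirds of the inputs in that rectangle.
\end{assumption}

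Let $b\in\zo$ be a value that $f$ takes on at least half of all inputs. Set $F(x,y):=+1$ if
$f(x,y)=b$, and $F(x,y):=-1$ otherwise. Likewise, set $g_i(x,y):=+1$ if $\IP_m(x_i,y_i)=b$, and
$g_i(x,y):=-1$ otherwise. Then $F$ has nonnegative mean, and because $f$ is a completion,
\begin{equation}\label{eq:promise}
F=-1\quad\text{on every input where at least $2n/3$ of the $g_i$ equal $-1$.}
\end{equation}

\begin{definition}[Mass]
For a nonempty multiset $S$ of inputs, $\bias(S)$ is the mean of $F$ over $S$, and
\[
\mass(S):=|S|\cdot\max\{\bias(S),0\}^c .
\]
\end{definition}

The function $t\mapsto\max\{t,0\}^c$ is convex. So if $S$ is the union of $S_1,\dots,S_k$, counted
with multiplicity, then Jensen's inequality gives
\begin{equation}\label{eq:subadd}
\mass(S)\le\mass(S_1)+\dots+\mass(S_k).
\end{equation}

\begin{definition}[Score]
A coordinate $i\in[n]$ is \emph{fixed} in a rectangle $Q$ if the pair $(x_i,y_i)$ is constant on
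$Q$, and \emph{free} otherwise. Let $\nneg(Q)$ and $\npos(Q)$ count the fixed coordinates with
$g_i=-1$ and with $g_i=+1$, respectively. Define
\[
\bonus(Q):=q^{\,2.1\nneg(Q)+1.6\npos(Q)},\qquad \score(Q):=\mass(Q)\cdot\bonus(Q).
\]
\end{definition}

Fixed coordinates stay fixed in a subrectangle, so passing to a subrectangle never lowers the
bonus.

\emph{From now on, $R=X\times Y$ is a rectangle of maximum score.} Write $\beta:=\bias(R)$, let $J$
be the set of free coordinates of $R$, and let $\E$ denote the mean over $R$. If a subrectangle of
$R$ has bonus at least $w\cdot\bonus(R)$, then its mass is at most $\mass(R)/w$. Together
with~\eqref{eq:subadd}, this proves the following.

\begin{lemma}[Splitting Lemma]\label{lem:split}
Every subrectangle of $R$ has mass at most $\mass(R)$. If $S$ is the union, with multiplicity, of
at most $k$ subrectangles of $R$, each with bonus at least $w\cdot\bonus(R)$, then
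$\mass(S)\le(k/w)\mass(R)$.
\end{lemma}

We need two facts about $R$, both proved in Section~\ref{sec:lemmas}.

\begin{lemma}[Bias Lemma]\label{lem:bias}
We have $\beta\ge1/12$ and $|J|\ge n/7$.
\end{lemma}

\begin{lemma}[Correlation Lemma]\label{lem:corr}
For distinct $i,j\in J$, we have $|\E[g_ig_j]|\le4q^{-0.2}\le4/n^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:detailed} given Lemmas~\ref{lem:bias} and~\ref{lem:corr}]
Let $g:=\frac1{|J|}\sum_{i\in J}g_i$. The two lemmas give $\E[g^2]\le7/n+4/n^2\le9/n$. By
Cauchy--Schwarz, both $|\E[g]|$ and $|\E[Fg]|$ are at most $\eta:=3/\sqrt n\le0.03$.

Let $S$ be the union, with multiplicity, of the sets $\{(x,y)\in R: g_i(x,y)=-1\}$ for $i\in J$. An
input of $R$ occurs $|J|(1-g(x,y))/2$ times in $S$. Using $\beta\ge1/12$, we get
\[
|S|=|J||R|\,\frac{1-\E[g]}2\ge\frac{|J||R|}4,
\qquad
\bias(S)=\frac{\beta-\E[Fg]}{1-\E[g]}\ge\beta\,\frac{1-12\eta}{1+\eta}\ge\beta\,(1-13\eta).
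\]
Now split the $i$th set according to the value of $(x_i,y_i)$. This expresses $S$ as a union of at
most $|J|q^2$ subrectangles of $R$, each with a newly fixed coordinate of value $-1$. By the
Splitting Lemma with $w=q^{2.1}$,
\[
\frac{|J|}4\,(1-13\eta)^c\mass(R)\;\le\;\mass(S)\;\le\;|J|\,q^{-0.1}\mass(R).
\]
Since $\mass(R)>0$, we obtain $(1-13\eta)^c\le4q^{-0.1}$. On the other hand, $1-t\ge4^{-t}$ for
$0\le t\le1/2$, so
\[
(1-13\eta)^c\ge2^{-78c/\sqrt n}\ge q^{-0.08}.
\]
Thus $q^{0.02}\le4$, that is, $m\le100$. This contradicts $m\ge10\log10^4>130$.
\end{proof}

\section{Completing the Proof}\label{sec:lemmas}

\subsection{Proof of the Bias Lemma}

This is the only place where Assumption~\ref{ass} is used. We first show that
\begin{equation}\label{eq:boost}
\text{every rectangle $Q$ with $\bias(Q)\ge0$ has a subrectangle of mass at least $12^{-c}|Q|$.}
\end{equation}
Take a protocol $\Pi$ of cost at most $c$, with outputs in $\{\pm1\}$, that agrees with $F$ on at
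least two thirds of $Q$. Let $S\subseteq Q$ be the set on which it outputs $+1$. Then
\[
\sum_SF=\frac12\sum_QF+\frac12\sum_QF\,\Pi\ge\frac{|Q|}6,
\qquad\text{so}\qquad
\mass(S)=\frac{\big(\sum_SF\big)^c}{|S|^{c-1}}\ge6^{-c}|Q|.
\]
The set $S$ is a disjoint union of at most $2^c$ rectangles, so~\eqref{eq:boost} follows
from~\eqref{eq:subadd}.

Applying~\eqref{eq:boost} to $\Sigma^n\times\Sigma^n$ shows that $\score(R)\ge12^{-c}q^{2n}$. In
particular, $\beta>0$. We may therefore apply~\eqref{eq:boost} to $R$ itself, and the Splitting
Lemma gives $12^{-c}|R|\le\mass(R)=\beta^c|R|$. Hence $\beta\ge1/12$.

It remains to count the free coordinates. Since $\beta>0$, \eqref{eq:promise} forces
$\nneg(R)<2n/3$. Since $\mass(R)\le|R|\le q^{2|J|}$ and $|J|=n-\nneg(R)-\npos(R)$,
\[
12^{-c}q^{2n}\le\score(R)\le q^{\,2n+0.1\nneg(R)-0.4\npos(R)}.
\]
Taking logarithms and using $\log12<3.6$, we get
$\npos(R)\le\nneg(R)/4+9c/m\le n/6+n/100$. So $|J|\ge n/6-n/100\ge n/7$. \qed

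\subsection{Proof of the Correlation Lemma}\label{sec:corr}

We show that no value of $(x_i,x_j)$ is too likely on $X$. Fix a value that occurs. Let $R'$
consist of the rows of $R$ that have this value, and put $p:=|R'|/|R|$. We claim that
\begin{equation}\label{eq:rows}
\bias(R')\ge(1-1/c)\,\beta .
\end{equation}
This is clear if $p=1$. Otherwise, the remaining rows form a subrectangle $R''$ of size $(1-p)|R|$.
Since $\mass(R'')\le\mass(R)$, we have $\bias(R'')\le(1-p)^{-1/c}\beta$. By Bernoulli's inequality,
\[
p\bias(R')=\beta-(1-p)\bias(R'')\ge\big(1-(1-p)^{1-1/c}\big)\beta\ge p\,(1-1/c)\,\beta,
\]
which proves~\eqref{eq:rows}. As $(1-1/c)^c\ge1/4$, it follows that $\mass(R')\ge(p/4)\mass(R)$.

Split $R'$ according to the value of $(y_i,y_j)$. This gives at most $q^2$ subrectangles, and in
each of them both $i$ and $j$ are newly fixed. The Splitting Lemma with $w=q^{3.2}$ gives
$\mass(R')\le q^{-1.2}\mass(R)$. Hence $p\le4q^{-1.2}$. Exchanging rows and columns gives the same
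bound for every value of $(y_i,y_j)$ on $Y$.

The last step is Lindsey's lemma (see~\cite{CG}), whose proof we include. Let
$u,v\in\mathbb R^{q^2}$ be the distributions of $(x_i,x_j)$ and $(y_i,y_j)$ for a uniform
$(x,y)\in R$. These two pairs are independent, and $g_ig_j=(-1)^{\IP_{2m}(x_ix_j,\,y_iy_j)}$ for
either value of $b$. So $\E[g_ig_j]=u^{\mathsf T}Hv$, where $H$ is the $q^2\times q^2$ matrix
$(-1)^{\IP_{2m}}$. The rows of $H$ are orthogonal and have length $q$, so $H$ has operator norm
$q$. Also $\|u\|_2^2\le\|u\|_\infty\le4q^{-1.2}$, and likewise for $v$. Therefore
\[
|\E[g_ig_j]|\le q\,\|u\|_2\|v\|_2\le4q^{-0.2}\le4/n^2,
\]
where the last inequality uses $q\ge n^{10}$. \qed

\end{document}
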